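\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{exam}{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\diag}{\Delta}
\newcommand{\off}{X^2\setminus\Delta}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Covers Off the Diagonal]{Covers Off the Diagonal of Pseudocompact Spaces and $\Sigma$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng, Gartside and Morgan proved that a pseudocompact space $X$ is metrizable if every open cover of $\off$ has an $(\omega_1,\omega)$-locally finite open refinement. We show that a single $(\omega_1,\omega)$-locally finite cover, by open sets whose closures miss $\diag$, is enough. If the cover is ordered by $\K(M)$, the compact subsets of a separable metrizable space, then local finiteness is needed in one variable only. Hence pseudocompact spaces with a $\K(M)$-point finite base are metrizable. With two examples, this settles all six parts of a question of those authors. We also determine exactly the directed sets $P$ such that every $\Sigma$-space $X$ with $\off$ $P$-paracompact has a $G_\delta$-diagonal. They include every $\K(M)$, but not every directed set with calibre $(\omega_1,\omega)$.
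\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space (here always Tychonoff) with diagonal $\diag$, and let $P$ be a directed set. A family $\U$ is \emph{$P$-ordered} when it is presented as a union of \emph{levels} $\U_p$, for $p\in P$, which increase with $p$. It is \emph{$P$-locally finite} if the levels can be taken locally finite, and \emph{$(\omega_1,\omega)$-locally finite} if each of its uncountable subfamilies has an infinite locally finite subfamily. Point finite versions are defined in the same way. Requiring open refinements of these kinds for all open covers gives \emph{$P$-paracompactness}, \emph{$(\omega_1,\omega)$-paracompactness}, and their metacompact analogues.

Call an open cover of $\off$ \emph{regular} if the closure in $X^2$ of each of its members misses $\diag$. So $X$ has a regular $G_\delta$-diagonal precisely when $\off$ has a countable regular cover. For $U\subseteq X^2$ and $z\in X$ put $U^z=\{x:(x,z)\in U\}$. A family $\U$ of subsets of $\off$ is \emph{horizontally locally finite} if, for every $z$, the indexed family $(U^z)_{U\in\U}$ is locally finite in $X\setminus\{z\}$. This lies between local finiteness and point finiteness, and gives rise as above to \emph{horizontally $P$-locally finite} and \emph{horizontally $(\omega_1,\omega)$-locally finite} families.

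Gruenhage \cite{Gru84} showed that paracompactness of $\off$ forces a compact space $X$ to be metrizable. Feng, Gartside and Morgan \cite{FGM} reached the same conclusion for pseudocompact $X$ when $\off$ is $(\omega_1,\omega)$-paracompact, and hence when it is $P$-paracompact for some $P$ with calibre $(\omega_1,\omega)$. In another direction, Gruenhage and Pelant \cite{GP} proved that a $\Sigma$-space $X$ with $\off$ paracompact has a $G_\delta$-diagonal. For paracompact $\Sigma$-spaces, Kombarov \cite{Kom} and Yajima \cite{Yaj} obtained versions using a single rectangular cover. For pseudocompact spaces there is McArthur's theorem \cite{McA} that a regular $G_\delta$-diagonal implies metrizability.

We prove (Theorem~\ref{main}) that a pseudocompact space $X$ is metrizable as soon as $\off$ has \emph{one} regular cover which is either $(\omega_1,\omega)$-locally finite or horizontally $\K(M)$-locally finite. Here $\K(M)$ denotes the compact subsets of a separable metrizable space $M$, under inclusion. The first alternative contains both the theorem of \cite{FGM} and McArthur's theorem (which we use). The argument of \cite{FGM} begins by deducing compactness from the covering property. That is not available from one cover, and we use Baire category to prove separability instead.

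The second alternative applies to point finite families. Uspenskii \cite{Usp} proved that a pseudocompact space is compact if it is $\sigma$-metacompact, and metrizable if it has a $\sigma$-point finite base. Question~1 of \cite{FGM} asks whether, in each statement, `$\sigma$' can be replaced by `$(\omega_1,\omega)$', by a directed set with calibre $(\omega_1,\omega)$, or by $\K(M)$. Exactly one of the six answers is positive: pseudocompact spaces with a $\K(M)$-point finite base are metrizable (Theorem~\ref{base}, and Examples~\ref{exbase} and~\ref{exmeta}). Example~\ref{exbase} also shows that the natural common weakening of our two alternatives does not give metrizability.

Beyond pseudocompact spaces, calibre $(\omega_1,\omega)$ is no longer the dividing line. We isolate a stronger property, \emph{uniform calibre $(\omega_1,\omega)$}, and show (Theorem~\ref{sigma}) that the Gruenhage--Pelant theorem holds for $P$-paracompactness if and only if $P$ has it. Again one regular cover, and one variable, suffice. Every $\K(M)$, and every $\Sigma$-product of such directed sets, has uniform calibre $(\omega_1,\omega)$. All results are in ZFC.

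\section{Preliminaries}

By a \emph{model} we mean a countable elementary submodel $N$ of $H(\theta)$, for a large regular $\theta$, which contains the objects fixed so far. Every countable member of $N$ is a subset of $N$. So a member of $N$ which has an element outside $N$ is uncountable, and has infinitely many elements inside $N$. Local finiteness of an indexed family always counts indices.

\subsection{Directed Sets}

A directed set has \emph{calibre $(\omega_1,\omega)$} if each of its uncountable subsets has an infinite bounded subset. For such $P$, a $P$-locally finite family is $(\omega_1,\omega)$-locally finite, and likewise for the horizontal and point finite notions.

For separable metrizable $M$ we give $\K(M)$ the Vietoris topology, which is separable and metrizable. If $K_n\to K$ in $\K(M)$ then $K\cup\bigcup_nK_n$ is compact, so convergent sequences are bounded. The $\Sigma$-product $\Sigma\K(M_\alpha)$ consists of the elements of $\prod_\alpha\K(M_\alpha)$ with only countably many nonempty coordinates.

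Say that $P$ has \emph{uniform calibre $(\omega_1,\omega)$} if the following holds for all sufficiently large regular $\theta$, all countable $N\prec H(\theta)$ with $P\in N$, and all $p\in P\setminus N$:
\begin{quote}
some bounded subset of $P$ has infinite intersection with every $A\subseteq P$ such that $p\in A\in N$.
\end{quote}
Allowing the bounded set to depend on $A$ gives exactly calibre $(\omega_1,\omega)$. So the next lemma strengthens the result of Gartside and Morgan \cite{GM} that $\Sigma\K(M_\alpha)$ has calibre $(\omega_1,\omega)$.

\begin{lemma}\label{uniform}
Countably directed sets have uniform calibre $(\omega_1,\omega)$. So does $\Sigma\K(M_\alpha)$ for any family of separable metrizable spaces, and in particular so does each $\K(M)$.
\end{lemma}

\begin{proof}
Fix $N$ and $p$. Among the subsets of $P$ which belong to $N$ and contain $p$, choose a decreasing coinitial sequence $(A_n)$. Each $A_n$ is uncountable, and it suffices to find a bounded sequence of distinct points $p_n\in A_n$. This is trivial if $P$ is countably directed.

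Let $P=\Sigma\K(M_\alpha)$. By elementarity we may take the family $(M_\alpha)$ in $N$. List the indices lying in $N$ as $\alpha_0,\alpha_1,\ldots$, repetitions allowed. As $\K(M_{\alpha_j})$ has a countable base contained in $N$, there is a decreasing local base $(T_{j,n})_n$ at $p(\alpha_j)$ with all terms in $N$. The set
\[\{q\in A_n: q(\alpha_j)\in T_{j,n}\text{ for all }j\le n\}\]
belongs to $N$ and contains $p$. Choose $p_n\in N$ from it, different from the earlier choices. Then $p_n(\alpha)\to p(\alpha)$ for $\alpha\in N$, while $p_n(\alpha)=\emptyset$ for $\alpha\notin N$. Hence $\{p_n:n\in\omega\}$ is bounded in $P$.
\end{proof}

The following example uses a metrizable space of Stone \cite{Sto}. The use of stationary, co-stationary sets to build directed sets with calibre $(\omega_1,\omega)$ goes back to Todor\v{c}evi\'c \cite{Tod}.

\begin{exam}\label{nonuniform}
There is a directed set with calibre $(\omega_1,\omega)$ which does not have uniform calibre $(\omega_1,\omega)$.
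\end{exam}

\begin{proof}
Let $S\subseteq\omega_1$ be a stationary, co-stationary set of limit ordinals. For $\delta\in S$ fix an increasing sequence $\eta_\delta:\omega\to\delta$ cofinal in $\delta$. Let $Y=\{\eta_\delta:\delta\in S\}$, a subspace of the countable power of the discrete space $\omega_1$. Let $P$ be the countable closed discrete subsets of $Y$, under inclusion.

Let $A\subseteq P$ be uncountable, and take a model $N$ with $\delta=N\cap\omega_1\notin S$. Then $Y\cap N=Y\cap\delta^\omega$ is closed in $Y$. List it as $y_0,y_1,\ldots$. Pick $a\in A\setminus N$, and basic neighborhoods $B_j\in N$ of $y_j$ with $B_j\cap a\subseteq\{y_j\}$. By elementarity there are distinct $a_n\in A\cap N$ with $B_j\cap a_n\subseteq\{y_j\}$ for $j\le n$. Their union lies in $Y\cap N$ and accumulates at no $y_j$, so it belongs to $P$. Thus $P$ has calibre $(\omega_1,\omega)$.

Now take a model $N$ with $\delta=N\cap\omega_1\in S$. Then $\{\eta_\delta\}\in P\setminus N$, and it belongs to each of the sets $\{\{y\}:y\in Y,\ y|n=\eta_\delta|n\}$, which are in $N$. If a set bounded by $a\in P$ had infinite intersection with all of them, then $a$ would accumulate at $\eta_\delta$, which is impossible.
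\end{proof}

\subsection{Topology}

In a pseudocompact space every sequence of nonempty open sets has a \emph{cluster point}, that is, a point each of whose neighborhoods meets infinitely many terms. Pseudocompact spaces are Baire, their $G_\delta$-points have countable character, and the square of a first countable pseudocompact space is pseudocompact (see \cite{Eng}). Besides McArthur's theorem we use Mi\v{s}\v{c}enko's theorem \cite{Mis}, in the following form (see \cite{GruH}): a compact space is metrizable if it has a point countable family of open sets such that, whenever $x\ne z$, some member contains $z$ but not $x$.

A space $X$ is a \emph{$\Sigma$-space} if it has a cover $\mathcal{C}$ by closed countably compact sets, and a $\sigma$-locally finite closed family $\F$, such that whenever $C\in\mathcal{C}$ lies in an open set $O$ there is $F\in\F$ with $C\subseteq F\subseteq O$. An \emph{M-space} is a space with a closed continuous map onto a metrizable space whose fibers are countably compact. M-spaces are $\Sigma$-spaces, and M-spaces with a $G_\delta$-diagonal are metrizable (see \cite{GruH}).

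Write $\F_x=\{F\in\F:x\in F\}$. Call a $\sigma$-locally finite closed family $\F$ a \emph{$\Sigma$-net} if, for every $x$, each sequence which is eventually in every member of $\F_x$ has a cluster point. The family $\F$ in the definition of a $\Sigma$-space is a $\Sigma$-net. Indeed, if $x\in C\in\mathcal{C}$ and $(x_n)$ has no cluster point, then some tail of $(x_n)$ is a closed set missing $C$, and so misses a member of $\F_x$. Any $\sigma$-locally finite closed family containing a $\Sigma$-net is again a $\Sigma$-net.

\subsection{Basic Results}

\subsubsection{Regular Covers in Arbitrary Spaces}

The open rectangles whose sides have disjoint closures form a regular cover, and open refinements of regular covers are regular. So if $\off$ is $P$-paracompact, or $(\omega_1,\omega)$-paracompact, then it has a regular cover of the corresponding kind. Bases are a second source.

\begin{lemma}\label{basecover}
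If $X$ has a $P$-point finite base, then $\off$ has a horizontally $P$-locally finite regular cover.
\end{lemma}

\begin{proof}
Let the base have levels $\B_p$. Let $\U_p$ consist of the sets $(X\setminus\cl{B'})\times B$, where $B,B'\in\B_p$ and $\cl{B}\subseteq B'$. As $X$ is regular and $P$ is directed, $\bigcup_p\U_p$ is a regular cover. The section of such a set at $z$ is empty unless $z\in B\subseteq B'$, which holds for only finitely many pairs from $\B_p$.
\end{proof}

\begin{lemma}\label{points}
Let $\U$ be a regular cover of $\off$. Suppose $z$ is not a $G_\delta$-point of $X$, and $\Gamma$ is a $G_\delta$-set containing $z$. Then there are distinct $U_\alpha\in\U$ and open sets $A_\alpha$ meeting $\Gamma$, for $\alpha<\omega_1$, with the following property. If $S\subseteq\omega_1$ is countable and $\{U_\alpha:\alpha\in S\}$ is horizontally locally finite, then $(A_\alpha)_{\alpha\in S}$ is locally finite in $X$.
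\end{lemma}

\begin{proof}
Recursively choose $x_\alpha\ne z$ in $\Gamma\cap\bigcap_{\beta<\alpha}B_\beta$, then $U_\alpha\in\U$ containing $(x_\alpha,z)$, and then open sets $A_\alpha\ni x_\alpha$ and $B_\alpha\ni z$ such that
\[A_\alpha\times B_\alpha\subseteq U_\alpha\quad\text{and}\quad (B_\alpha\times B_\alpha)\cap U_\alpha=\emptyset.\]
Let $\beta<\alpha$. Since $x_\alpha\in B_\beta$ we have $(x_\alpha,z)\notin U_\beta$, so $U_\alpha\ne U_\beta$ and $x_\alpha\ne x_\beta$. Also $A_\beta\subseteq U_\beta^{x_\alpha}$. Given $S$ as in the statement and $w\in X$, take $\alpha>\sup S$ with $x_\alpha\ne w$. Then $(U_\beta^{x_\alpha})_{\beta\in S}$, and hence $(A_\beta)_{\beta\in S}$, is locally finite at $w$.
\end{proof}

\subsubsection{When $X$ is Pseudocompact}

From here through Proposition~\ref{kmstar}, $X$ is pseudocompact and $\U$ is a regular cover of $\off$.

\begin{lemma}\label{firstctble}
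(i) If $\V\subseteq\U$ is horizontally locally finite and $G$ is an open neighborhood of $z$, then $U^z\subseteq\cl{G}$ for all but finitely many $U\in\V$.

(ii) If $\U$ is horizontally $(\omega_1,\omega)$-locally finite, then $X$ is first countable, and for each $z$ only countably many $U\in\U$ have $U^z\ne\emptyset$.
\end{lemma}

\begin{proof}
The open family $(U^z\setminus\cl{G})_{U\in\V}$ is locally finite at every point, including $z$. So it has only finitely many nonempty terms, which is (i).

In (ii), a point which is not a $G_\delta$ would give, by Lemma~\ref{points}, an infinite locally finite family of nonempty open sets. Hence all points are $G_\delta$, and $X$ is first countable. By (i), for each open $G\ni z$ only countably many $U\in\U$ have $U^z\not\subseteq\cl{G}$. Now let $G$ run through a countable local base, and note that $z\notin U^z$.
\end{proof}

For a model $N$, let $\LL_N$ be the family of closures in $X^2$ of finite unions of members of $\U\cap N$. It is a countable subset of $N$, and its members miss $\diag$. Our main arguments set the next two lemmas against each other.

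\begin{lemma}\label{absorb}
Let $N$ be a model, $x\in X$, and $(\Omega_n)$ a sequence of open sets, all missing one neighborhood of $x$. Suppose each $U\in\U\setminus N$ meets $\{x\}\times\Omega_n$ for only finitely many $n$. Then $\{x\}\times\Omega_n\subseteq L$ for some $n$ and some $L\in\LL_N$.
\end{lemma}

\begin{proof}
Take an increasing sequence $(L_n)$ in $\LL_N$ such that each member of $\U\cap N$ lies in some $L_n$. If the conclusion fails then the open sets $O_n=\{y\in\Omega_n:(x,y)\notin L_n\}$ are nonempty. They have a cluster point $z$, and $z\neq x$. Pick $U\in\U$ containing $(x,z)$. Then $U$ meets $\{x\}\times O_n$ for infinitely many $n$, so $U\in N$. But then $U\subseteq L_n$ for all large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{ladder}
Let $L\subseteq X^2$ be closed. If there are nonempty open sets $H_n$ with $H_n\times H_m\subseteq L$ whenever $m<n<\omega$, then $L$ meets $\diag$.
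\end{lemma}

\begin{proof}
Let $z$ be a cluster point of $(H_n)$. For every $m$ we have $z\in\cl{\bigcup_{n>m}H_n}$, so $\{z\}\times H_m\subseteq L$. As $z\in\cl{\bigcup_mH_m}$, we get $(z,z)\in L$.
\end{proof}

Consider the following condition on $\U$.
\begin{equation}\label{star}\tag{$\star$}
\parbox{0.82\textwidth}{If $A,B\subseteq X$ are open sets with disjoint closures, then $A\times B$ meets only countably many members of $\U$.}
\end{equation}

\begin{prop}\label{starmet}
If $X$ is first countable and $\U$ satisfies \eqref{star}, then $X$ is metrizable.
\end{prop}

\begin{proof}
Take a model $N$ and put $D=X\cap N$. It suffices to show that $D$ is dense. For then $X^2$ is separable, and $\U$, being point countable by \eqref{star}, is countable. So $X$ has a regular $G_\delta$-diagonal, and McArthur's theorem applies.

Suppose instead that $V$ is a nonempty open set with $\cl{V}\cap D=\emptyset$. Let $\HH$ consist of the nonempty open sets $H\in N$ for which there is an open $A\in N$ with $V\subseteq A$ and $\cl{A}\cap\cl{H}=\emptyset$. Then $\HH$ contains a local base at each $d\in D$. Indeed, $d$ has a local base contained in $N$. Take a member $G$ of it which misses $V$. Then $A=X\setminus\cl{G}$ works for every member $H$ with $\cl{H}\subseteq G$.

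The open set $\Omega=\bigcup\HH$ misses $V$. A member of $\U$ which meets $V\times\Omega$ meets one of the rectangles $A\times H\in N$ above, and so belongs to $N$ by \eqref{star}. Lemma~\ref{absorb}, with every $\Omega_n$ equal to $\Omega$, shows that $V$ is covered by the countably many closed sets $\{x:\{x\}\times\Omega\subseteq L\}$, for $L\in\LL_N$. As $X$ is Baire, there are $L\in\LL_N$ and a nonempty open $V'$ with $V'\times\Omega\subseteq L$.

Given $H_0,\ldots,H_{n-1}\in\HH$, the interior of the set
\[\{x:\{x\}\times H_m\subseteq L\text{ for all }m<n\}\]
belongs to $N$, and is nonempty because it contains $V'$. So it meets $D$, and therefore contains some $H_n\in\HH$. The resulting sequence contradicts Lemma~\ref{ladder}.
\end{proof}

\subsubsection{The Case $P=\K(M)$}

Suppose now that $\U$ is $\K(M)$-ordered, with horizontally locally finite levels $\U_K$. Fix a countable base $\T$ for $\K(M)$ which is closed under finite unions, and put $\U_T=\bigcup\{\U_K:K\in T\}$ for $T\in\T$. For open $G\subseteq X$, let $\HH(G,T)$ be the family of nonempty open $H\subseteq G$ such that $(X\setminus\cl{G})\times H$ meets only finitely many members of $\U_T$.

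The next lemma combines the passage from $\U_K$ to $\U_T$, as in \cite{FGM}, with the familiar category argument for point finite families (compare \cite{Wat81,Usp,Gru87}).

\begin{lemma}\label{generic}
Each open set $G$ has a comeager subset $G^*$ such that, for every $z\in G^*$, there is an increasing sequence $(T_n)$ in $\T$ which covers $\K(M)$ and has $z\in\bigcup\HH(G,T_n)$ for all $n$.
\end{lemma}

\begin{proof}
For $z\in G$ let $\U(z)=\{U\in\U:U^z\not\subseteq\cl{G}\}$. By Lemma~\ref{firstctble}(i), $\U(z)$ has finite intersection with each level. Hence every $K$ lies in some $T\in\T$ with $\U(z)\cap\U_T$ finite. Otherwise there would be $K_n\to K$ and distinct $U_n\in\U(z)\cap\U_{K_n}$, and these would all lie in one level. Taking finite unions, we obtain an increasing sequence $(T_n)$ in $\T$ covering $\K(M)$ with every $\U(z)\cap\U_{T_n}$ finite.

For each $U$ the set $\{z\in G:U\in\U(z)\}$ is open. So the sets $\{z\in G:|\U(z)\cap\U_T|\le k\}$, for $T\in\T$ and $k\in\omega$, are closed in $G$. Remove their boundaries from $G$ to get $G^*$. If $z\in G^*$ and $\U(z)\cap\U_T$ is finite, then $y\mapsto\U(y)\cap\U_T$ is constant on an open neighborhood of $z$ in $G$. This neighborhood belongs to $\HH(G,T)$.
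\end{proof}

\begin{prop}\label{kmstar}
If $\U$ is horizontally $\K(M)$-locally finite, then $X$ is ccc and $\U$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Suppose $(G_\eta)_{\eta<\omega_1}$ are disjoint nonempty open sets. Take a model $N$ and $\xi\in\omega_1\setminus N$. For $T\in\T$ put
\[\HH(T)=\bigcup_{\eta<\omega_1}\HH(G_\eta,T)\quad\text{and}\quad\Omega_T=\bigcup(\HH(T)\cap N).\]
Note that $\HH(T)\in N$. If $H\in\HH(G_\eta,T)\cap N$ then $\eta\in N$, because $H$ determines $\eta$. Hence $G_\xi\subseteq X\setminus\cl{G_\eta}$, and the finitely many members of $\U_T$ meeting $(X\setminus\cl{G_\eta})\times H$ are in $N$. Thus $\Omega_T$ misses $G_\xi$, and every member of $\U_T$ which meets $G_\xi\times\Omega_T$ belongs to $N$.

Let $x\in G_\xi^*$, with $(T_n)$ as in Lemma~\ref{generic}. Each $U\in\U$ is in $\U_{T_n}$ for all large $n$, so Lemma~\ref{absorb} applies to $x$ and $(\Omega_{T_n})$. It follows that $G^*_\xi$ is covered by the countably many sets
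\[\Big(\bigcup\HH(G_\xi,T)\Big)\cap\{x:\{x\}\times\Omega_T\subseteq L\},\qquad T\in\T,\ L\in\LL_N.\]
Fix $T$ and $L$ for which this set is dense in some nonempty open $O$. The second term of the intersection is closed, so $O\times\Omega_T\subseteq L$. Also $O$ meets a member of $\HH(G_\xi,T)$. Intersecting the two gives $H^*\in\HH(T)$ with $H^*\times\Omega_T\subseteq L$.

Given $H_0,\ldots,H_{n-1}\in\HH(T)\cap N$, the set $H^*$ witnesses that some $H\in\HH(T)$ has $H\times H_m\subseteq L$ for all $m<n$. By elementarity there is such a set $H_n$ in $N$. This recursion contradicts Lemma~\ref{ladder}. So $X$ is ccc.

Now let $A$ and $B$ be open sets with disjoint closures. For each $T\in\T$ take a maximal disjoint subfamily $\mathcal{D}_T$ of $\HH(B,T)$. It is countable, and its union is dense in $\bigcup\HH(B,T)$. If $U\in\U$ meets $A\times B$, then the open set $\{z\in B:U^z\cap A\ne\emptyset\}$ meets $B^*$. So it meets $\bigcup\HH(B,T)$ for some $T$ with $U\in\U_T$, and hence meets some $H\in\mathcal{D}_T$. Then $U$ is one of the finitely many members of $\U_T$ meeting $(X\setminus\cl{B})\times H$. There are only countably many pairs $(T,H)$, so \eqref{star} holds.
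\end{proof}

\subsubsection{When $P$ Has Uniform Calibre $(\omega_1,\omega)$}

\begin{lemma}\label{capture}
Let $P$ have uniform calibre $(\omega_1,\omega)$, and let $\F$ be a $\Sigma$-net for a space $X$. Let $(E_i)_{i\in I}$ be a family of subsets of $X$, where $I=\bigcup_pI_p$ is $P$-ordered. Suppose $(E_i)_{i\in J}$ is locally finite whenever $J$ is a countable subset of a level. Then there are countable sets $I(b)\subseteq I$, for finite $b\subseteq\F$, such that whenever $x\in E_i$ we have $i\in I(b)$ for some finite $b\subseteq\F_x$.
\end{lemma}

\begin{proof}
Fix $\rho:I\to P$ with $i\in I_{\rho(i)}$ for all $i$. By recursion on $|b|$ choose models $N_b\prec H(\theta)$ with $b\in N_b$, and $N_{b'}\subseteq N_b$ for $b'\subseteq b$. Put $I(b)=I\cap N_b$.

Let $x\in E_i$. Write the countable set $\F_x$ as an increasing union of finite sets $b_n$. Then $N=\bigcup_nN_{b_n}$ is a model, and we must show that $i\in N$. The sets $J_n=\{j\in I:E_j\cap\bigcap b_n\ne\emptyset\}$ belong to $N$ and contain $i$. (We read $\bigcap\emptyset$ as $X$.)

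For every $q\in P$ some $J_n\cap I_q$ is finite. Otherwise choose distinct $j_n\in J_n\cap I_q$ and points $x_n\in E_{j_n}\cap\bigcap b_n$. The sequence $(x_n)$ has a cluster point, at which $(E_{j_n})_n$ is not locally finite.

So no bounded subset of $P$ has infinite intersection with all the sets $\rho(J_n)$. These sets belong to $N$ and contain $\rho(i)$, so uniform calibre gives $\rho(i)\in N$. For suitable $n$, the set $J_n\cap I_{\rho(i)}$ is then a finite member of $N$ containing $i$. Hence $i\in N$.
\end{proof}

\subsection{Useful Constructions}

\subsubsection{A Test Space for $P$}

Let $P$ be an infinite directed set. Let $Y$ be the set of decreasing sequences $y=(y_n)$ of subsets of $P$ such that each bounded subset of $P$ has finite intersection with some $y_n$. As a subspace of a countable power of a discrete space, $Y$ is metrizable. For $p\in P$ the set $E_p=\{y\in Y:p\in\bigcap_ny_n\}$ is closed. For each $q$ the family $(E_p)_{p\le q}$ is locally finite, because the neighborhood $\{y':y'_n=y_n\}$ of $y$ meets $E_p$ only if $p\in y_n$.

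Let $P\cup\{\infty\}$ be the one-point compactification of the discrete space $P$, and define
\[X_P=(Y\times\{\infty\})\cup\bigcup_{p\in P}(E_p\times\{p\})\ \subseteq\ Y\times(P\cup\{\infty\}).\]
This is a closed subspace, so the projection $\pi:X_P\to Y$ is perfect. Hence $X_P$ and $X_P^2$ are paracompact M-spaces.

\begin{lemma}\label{test}
(i) If $P$ is not countably directed, then $X_P^2\setminus\diag$ is $P$-paracompact.

(ii) If $X_P$ is metrizable, then $P$ has uniform calibre $(\omega_1,\omega)$.
\end{lemma}

\begin{proof}
Write $X=X_P$ and $C_p=E_p\times\{p\}$. Each $C_p$ is clopen and metrizable. So the sets
\[W=\{(a,b):\pi(a)\ne\pi(b)\}\quad\text{and}\quad W_p=\big((C_p\times X)\cup(X\times C_p)\big)\setminus\diag\]
are open $F_\sigma$-subsets of $X^2$. They cover $\off$, and each family $(W_p)_{p\le q}$ is locally finite in $X^2$. Take an open cover of $\off$. As $X^2$ is paracompact, the traces of this cover on $W$ and on $W_p$ have open refinements $\bigcup_k\V_k$ and $\bigcup_k\V_{p,k}$, with all $\V_k$ and $\V_{p,k}$ locally finite in $X^2$.

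Fix an unbounded sequence $(r_n)$ in $P$, and let $n(q)$ be the least $n$ with $r_n\not\le q$. This function is order-preserving and unbounded. The locally finite families
\[\bigcup_{k\le n(q)}\Big(\V_k\cup\bigcup_{p\le q}\V_{p,k}\Big),\qquad q\in P,\]
are therefore the levels of a refinement as required in (i).

For (ii), let $\theta$ be large and $N\prec H(\theta)$ be countable with $P\in N$. Then $X\in N$. As $X$ is metrizable, $N$ contains a sequence $(Z_m)$ of closed subsets of $X$ with union $\bigcup_pC_p$. Suppose the defining condition of uniform calibre fails for some $p\in P\setminus N$. Let $y=(y_n)$ be a decreasing coinitial sequence among the subsets of $P$ which belong to $N$ and contain $p$. The failure says that $y\in Y$. So $y\in E_p$, and $(y,p)\in Z_m$ for some $m$. Since $(y,\infty)$ is outside the closed set $Z_m$, there is a basic neighborhood $B=\{y':y'|n=y|n\}$ of $y$ such that $Z_m$ meets $B\times\{p'\}$ for only finitely many $p'$. As $B\in N$, all these $p'$ are in $N$. But $p$ is one of them, a contradiction.
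\end{proof}

\subsubsection{Fans}

Our pseudocompact examples are made by attaching limit points to sequences of basic sets over the tree $\ctm^{<\omega}$. The method is that of Good, Knight and Mohamad \cite{GKM}; see also the earlier examples of Shakhmatov \cite{Shak} and Watson \cite{Wat85}. What we add is the ordering of the resulting families.

A \emph{fan} with \emph{root} $r\in\ctm^{<\omega}$ is a sequence $(t_n)_{n\in\omega}$ of proper extensions of $r$ in $\ctm^{<\omega}$ whose values $t_n(|r|)$ are distinct. Fans $t$ and $t'$ \emph{collide} if they have the same root and $t_m$ is comparable with $t'_n$ for infinitely many pairs $(m,n)$. Note that a proper extension of the root is comparable with at most one term of a fan.

\begin{lemma}\label{fans}
For any set $\Phi$ of fans there are $\Lambda\subseteq\ctm$ and fans $t^\alpha$, for $\alpha\in\Lambda$, such that:

(a) $t^\alpha$ arises from a member of $\Phi$ by appending $\alpha$ to every term;

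(b) $t^\alpha$ and $t^\beta$ do not collide when $\alpha\ne\beta$; and

(c) every member of $\Phi$ collides with some $t^\alpha$.
\end{lemma}

\begin{proof}
There are only $\ctm$ fans. List $\Phi$ as $\{s^\alpha:\alpha<|\Phi|\}$. Recursively put $\alpha$ into $\Lambda$ if $s^\alpha$ collides with no $t^\beta$ for $\beta\in\Lambda\cap\alpha$, and in that case let $t^\alpha_n={s^\alpha_n}^\frown\alpha$. Clearly (a) and (c) hold. Anything comparable with $t^\alpha_n$ is comparable with $s^\alpha_n$, which gives (b).
\end{proof}

\section{Main Results}

\subsection{Pseudocompact $X$ and $\off$}

The hypothesis of \cite{FGM}, that $\off$ is $(\omega_1,\omega)$-paracompact, immediately implies both (ii) and (iv) below.

\begin{theorem}\label{main}
For a pseudocompact space $X$, these conditions are equivalent:

(i) $X$ is metrizable;

(ii) $\off$ has an $(\omega_1,\omega)$-locally finite regular cover;

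(iii) $\off$ has a horizontally $\K(M)$-locally finite regular cover, for some separable metrizable $M$; and

(iv) every open cover of $\off$ has a horizontally $(\omega_1,\omega)$-locally finite open refinement.
\end{theorem}

\begin{proof}
If $X$ is metrizable then $\off$ is paracompact, and the other conditions follow.

Let $\U$ be as in (ii). By Lemma~\ref{firstctble}, $X$ is first countable, so $X^2$ is pseudocompact. Let $A$ and $B$ be open sets with disjoint closures. If $\V\subseteq\U$ is locally finite in $\off$, then the open family $(U\cap(A\times B))_{U\in\V}$ is locally finite in all of $X^2$, and so has only finitely many nonempty terms. Hence $\U$ satisfies \eqref{star}, and $X$ is metrizable by Proposition~\ref{starmet}.

Let $\U$ be as in (iii). Since $\K(M)$ has calibre $(\omega_1,\omega)$, Lemma~\ref{firstctble} again shows that $X$ is first countable. Now apply Propositions~\ref{kmstar} and~\ref{starmet}.

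Assume (iv), and let $\mathcal{O}$ be an open cover of $X$. Cover $\off$ by the open rectangles $A\times B$ such that $\cl{A}\cap\cl{B}=\emptyset$ and $A$ lies in a member of $\mathcal{O}$. Let $\U$ be a refinement given by (iv). For any $z$, the nonempty sections $U^z$ cover $X\setminus\{z\}$, and by Lemma~\ref{firstctble} there are only countably many. So $\mathcal{O}$ has a countable subcover. Thus $X$ is Lindel\"of, and hence compact. By the same lemma, the projections of the members of $\U$ to the second coordinate form a point countable open family. If $(x,z)\in U\in\U$, then the projection of $U$ contains $z$ but not $x$. So $X$ is metrizable by Mi\v{s}\v{c}enko's theorem.
\end{proof}

For general spaces (ii) is much weaker than $(\omega_1,\omega)$-paracompactness of $\off$. If $X$ is the Niemytzki plane, then $\off$ has a countable regular cover, since $X$ has a coarser metrizable topology. But $\off$ is separable and not Lindel\"of, so it is not even metaLindel\"of.

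\subsection{Point Finite Families}

From Lemma~\ref{basecover} and Theorem~\ref{main}(iii) we obtain the promised extension of Uspenskii's theorem.

\begin{theorem}\label{base}
A pseudocompact space with a $\K(M)$-point finite base, for some separable metrizable $M$, is metrizable.
\end{theorem}

Here the form of the directed set matters.

\begin{exam}\label{exbase}
There are a directed set $P$ with uniform calibre $(\omega_1,\omega)$, and a non-metrizable pseudocompact space $X$ with a $P$-point finite base. Hence $X$ has an $(\omega_1,\omega)$-point finite base, and in Theorem~\ref{main}(iii) one cannot replace $\K(M)$ by $P$, or by `$(\omega_1,\omega)$'.
\end{exam}

\begin{proof}
Apply Lemma~\ref{fans} to the set of all fans, and let $r^\alpha$ be the root of $t^\alpha$. Let $X$ be the disjoint union of $\ctm^\omega$ and $\Lambda$. Put $u(x)=x$ for $x\in\ctm^\omega$, and $u(\alpha)=r^\alpha$ for $\alpha\in\Lambda$. For $s\in\ctm^{<\omega}$, $\alpha\in\Lambda$ and $k\in\omega$ define
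\[[s]=\{x\in X:s\subseteq u(x)\}\quad\text{and}\quad V(\alpha,k)=\{\alpha\}\cup\bigcup_{n\ge k}[t^\alpha_n].\]
The basic neighborhoods of $x\in\ctm^\omega$ are the sets $[x|k]$, and those of $\alpha$ are the sets $V(\alpha,k)$. As $V(\alpha,k)\subseteq[r^\alpha]$, all these sets are open, and they form a base $\B$ for a $T_1$ topology.

The members of $\B$ are closed. If $x\in\ctm^\omega\setminus[s]$, then $[x|k]$ misses $[s]$ for $k\ge|s|$. If $\alpha\notin[s]$, then $s$ is comparable with at most one $t^\alpha_n$, so some $V(\alpha,k)$ misses $[s]$. Thus $[s]$ is closed. Next take $x\in[r^\alpha]\setminus V(\alpha,k)$. If $x$ lies in some $[{r^\alpha}^\frown\xi]$, then this open set meets $V(\alpha,k)$ in at most one of the closed sets $[t^\alpha_n]$. Otherwise $x$ is some $\beta\ne\alpha$ with $r^\beta=r^\alpha$, and by (b) some $V(\beta,j)$ misses $V(\alpha,k)$. So $V(\alpha,k)$ is closed, and $X$ is zero-dimensional and Tychonoff.

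Every nonempty open set contains sets $[s]$ with $s$ arbitrarily long. So for pseudocompactness it suffices to find a cluster point of $([s_n])_n$ when $|s_n|\ge n$. Call $r$ \emph{large} if $r\subseteq s_n$ for infinitely many $n$. If every large $r$ has a large immediate successor, then some $x\in\ctm^\omega$ has all its initial segments large, and $x$ is a cluster point. Otherwise a subsequence of $(s_n)$ is a fan. By (c) it collides with some $t^\alpha$, and $\alpha$ is a cluster point. Thus $X$ is pseudocompact. It is not ccc, so it is not metrizable.

Let $P=\Sigma_{\xi\le\ctm}\K(\omega)$, with $\omega$ discrete. This has uniform calibre $(\omega_1,\omega)$ by Lemma~\ref{uniform}. For $p\in P$, let $\B_p$ consist of the sets $[s]$ with $|s|\in p(\ctm)$, and the sets $V(\alpha,k)$ such that
\[k,\,|r^\alpha|\in p(\ctm)\quad\text{and}\quad |t^\alpha_n|\in p\big(t^\alpha_n(|r^\alpha|)\big)\text{ for all }n.\]
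These levels increase with $p$. They exhaust $\B$, because the values $t^\alpha_n(|r^\alpha|)$ are distinct for fixed $\alpha$.

Fix $p$ and $x$, and write $u=u(x)$. Only finitely many of the sets $[s]$ with $|s|\in p(\ctm)$ contain $x$. Suppose $(\alpha,k)$ satisfies the displayed condition and $x\in V(\alpha,k)\setminus\{\alpha\}$. Then some $t^\alpha_n$ is an initial segment of $u$, and its length lies in the finite set $\bigcup\{p(u(l)):l\in p(\ctm)\cap\operatorname{dom}u\}$. Its last entry is $\alpha$, by (a). This leaves finitely many possibilities for $(\alpha,k)$, so $\B_p$ is point finite.
\end{proof}

The covering half of Question~1 of \cite{FGM} fails even for $\K(M)$. This can be read off from Reznichenko's Talagrand compact space $K$ with a point $x$ such that $K=\beta(K\setminus\{x\})$ (see \cite[Section 8.4]{Fab}), together with the characterization of Talagrand compacta in \cite{GOO}. We give a short direct example of the same kind. Order $\omega^\omega$ pointwise.

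\begin{exam}\label{exmeta}
There is a locally compact, pseudocompact, non-compact space $X$ such that $X$ and $\off$ are $\omega^\omega$-metacompact.
\end{exam}

\begin{proof}
Let $Z$ be the set of nonempty $u\in\ctm^{\le\omega}$ with $u(0)\in\omega$, and let $R$ be the set of its finite members. Topologize $Z$ as a subspace of $2^R$, by identifying $u$ with $\{s\in R:s\subseteq u\}$. For $s\in R$, the cone $[s]=\{u\in Z:s\subseteq u\}$ corresponds to the downward closed chains of $R$ containing $s$, so it is compact and open. A nonempty basic set $[s]\setminus\bigcup_{i<n}[s_i]$ contains the cone $[s^\frown\xi]$ for any $\xi$ occurring in no $s_i$.

Apply Lemma~\ref{fans} to the fans with empty root and terms in $R$. Let $X$ be the disjoint union of $Z$ and $\Lambda$, where $Z$ is open and $\alpha$ has the basic neighborhoods $V(\alpha,k)=\{\alpha\}\cup\bigcup_{n\ge k}[t_n^\alpha]$. These are compact and open. By (b), and since each cone meets at most one $[t^\alpha_n]$ for given $\alpha$, the space $X$ is Hausdorff. Being locally compact, it is Tychonoff.

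Every nonempty open set contains a cone. A sequence of cones either has infinitely many terms inside one compact cone of length one, or has a subsequence given by a fan with empty root. In both cases it has a cluster point, in the second by (c). So $X$ is pseudocompact. The closed discrete set $\Lambda$ is infinite. Otherwise some $\xi$ occurs in no $t^\alpha_n$, and as every $t^\alpha_n$ has length at least two, the fan $(\langle n,\xi\rangle)_n$ violates (c). So $X$ is not compact.

For $f\in\omega^\omega$, let $\mathcal{C}_f$ consist of the cones $[s]$ with $|s|\le f(0)$, and the sets $V(\alpha,0)$ with $|t^\alpha_n|\le f(t^\alpha_n(0))$ for all $n$. A point of $\Lambda$ is in at most one of these sets. If $u\in Z$ lies in $V(\alpha,0)\in\mathcal{C}_f$, then $\alpha$ is among the first $f(u(0))$ entries of $u$. Hence $\mathcal{C}=\bigcup_f\mathcal{C}_f$ is an $\omega^\omega$-point finite cover of $X$ by compact open sets.

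Given two distinct points, some member of $\mathcal{C}$ contains exactly one of them. So the sets $C\times(C'\setminus C)$ and $(C'\setminus C)\times C$, for $C,C'\in\mathcal{C}$, form an $\omega^\omega$-point finite cover of $\off$ by compact open sets. A space with such a cover is $\omega^\omega$-metacompact, since each member of the cover is a finite union of open sets subordinate to any given open cover.
\end{proof}

\begin{theorem}
Let $M$ be separable metrizable. All pseudocompact $\K(M)$-metacompact spaces are compact if and only if $M$ is locally compact.
\end{theorem}

\begin{proof}
If $M$ is locally compact then $\K(M)$ has a countable cofinal subset. So $\K(M)$-metacompact spaces are $\sigma$-metacompact, and Uspenskii's theorem applies.

Suppose $x\in M$ has no compact neighborhood. For each $n$ take distinct points $d_{n,k}$, for $k\in\omega$, within distance $2^{-n}$ of $x$ and forming a closed discrete set. Define $\phi:\K(M)\to\omega^\omega$ by $\phi(K)(n)=\max(\{0\}\cup\{k:d_{n,k}\in K\})$. This map is order-preserving. It has cofinal image, since $\{x\}\cup\{d_{n,f(n)}:n\in\omega\}$ is compact for every $f$. Hence the space of Example~\ref{exmeta} is $\K(M)$-metacompact.
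\end{proof}

As $\K(M)$ has calibre $(\omega_1,\omega)$, this disposes of all three covering parts of the question.

\subsection{$\Sigma$-Spaces and $\off$}

Taking $P$ to be a single point in (iii) below recovers the theorem of Gruenhage and Pelant \cite{GP}.

\begin{theorem}\label{sigma}
For a directed set $P$, these conditions are equivalent:

(i) $P$ has uniform calibre $(\omega_1,\omega)$;

(ii) every $\Sigma$-space $X$ such that $\off$ has a horizontally $P$-locally finite regular cover has a $G_\delta$-diagonal;

(iii) every $\Sigma$-space $X$ such that $\off$ is $P$-paracompact has a $G_\delta$-diagonal; and

(iv) every M-space $X$ such that $\off$ is $P$-paracompact is metrizable.
\end{theorem}

\begin{proof}
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) follow from the facts recalled in Section~2. If (i) fails, then $P$ is not countably directed by Lemma~\ref{uniform}, and Lemma~\ref{test} shows that $X_P$ refutes (iv). It remains to prove (i) $\Rightarrow$ (ii). Let $\F$ be a $\Sigma$-net for $X$, and let $\U$ be a regular cover with horizontally locally finite levels $\U_p$.

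\smallskip
\textbf{Step 1:} \emph{Every point $z$ is a $G_\delta$.}
The set $\Gamma=X\setminus\bigcup(\F\setminus\F_z)$ is a $G_\delta$-set containing $z$, and $\F_x\subseteq\F_z$ for all $x\in\Gamma$. If $z$ is not a $G_\delta$-point, take $U_\alpha$ and $A_\alpha$ from Lemma~\ref{points}. Lemma~\ref{capture} applies to $(A_\alpha)_{\alpha<\omega_1}$, with levels $\{\alpha:U_\alpha\in\U_p\}$. Since each $A_\alpha$ meets $\Gamma$, each $\alpha<\omega_1$ lies in $I(b)$ for some finite $b\subseteq\F_z$. This is impossible, as $\F_z$ and the sets $I(b)$ are countable.

\smallskip
\textbf{Step 2:} \emph{For each $z$ there is a $\sigma$-locally finite closed family $\mathcal{E}(z)$ such that, whenever $U\in\U$ and $x\in U^z$, some $E\in\mathcal{E}(z)$ satisfies $x\in E\subseteq\cl{U^z}$.}
By Step~1, $X\setminus\{z\}$ is the union of closed sets $Z_k$, for $k\in\omega$. Each family $(U^z\cap Z_k)_{U\in\U}$ is $P$-locally finite in $X$. Let $I_k(b)\subseteq\U$ be the countable sets that Lemma~\ref{capture} gives for it. The family $(\bigcap b)$, indexed by the finite $b\subseteq\F$, is $\sigma$-locally finite. So we may take
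\[\mathcal{E}(z)=\Big\{\cl{U^z}\cap\bigcap b\ :\ b\subseteq\F\text{ finite},\ k\in\omega,\ U\in I_k(b)\Big\}.\]

\smallskip
\textbf{Step 3:} \emph{Enlarging the $\Sigma$-net.}
Fix a point $z_F$ in each nonempty closed set $F$. Put $\F^0=\F\cup\{X\}$. Let $\F^{n+1}$ consist of all finite intersections of members of $\F^n$, together with the sets $F\cap E$, for nonempty $F\in\F^n$ and $E\in\mathcal{E}(z_F)$. By induction each $\F^n$ is a $\sigma$-locally finite closed family. So $\F^*=\bigcup_n\F^n$ is a $\Sigma$-net closed under finite intersections. We claim that
\begin{equation}\label{dense}\tag{$\dagger$}
x\in\cl{\{z_F:F\in\F^*_x\}}\quad\text{for every }x\in X.
\end{equation}

Take a decreasing coinitial sequence $(F_n)$ in $\F^*_x$, and put $z_n=z_{F_n}$. Then $(z_n)$ has a cluster point $z$, which lies in $\bigcap\F_x^*$. We show that $z=x$. If not, pick $U\in\U$ containing $(x,z)$, and let $J=\{n:(x,z_n)\in U\}$. As $U$ is open, $z\in\cl{\{z_n:n\in J\}}$. For $n\in J$, Step~2 gives $E\in\mathcal{E}(z_n)$ with $x\in E\subseteq\cl{U^{z_n}}$. Now $F_n\cap E\in\F^*_x$, so $z\in E$, and therefore $(z,z_n)\in\cl{U}$. It follows that $(z,z)\in\cl{U}$, contrary to regularity of the cover. This proves \eqref{dense}.

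\smallskip
\textbf{Step 4:} \emph{The diagonal is a $G_\delta$.}
The levels of $\U$ are point finite and $P$ has calibre $(\omega_1,\omega)$, so $\U$ is point countable. Hence
\[\big\{(F\times F')\cap\cl{U}\ :\ F,F'\in\F^*\setminus\{\emptyset\},\ (z_F,z_{F'})\in U\in\U\big\}\]
is a $\sigma$-locally finite family of closed subsets of $X^2$, all missing $\diag$. If $(x,y)\in U\in\U$, then by \eqref{dense} there are $F\in\F^*_x$ and $F'\in\F^*_y$ with $(z_F,z_{F'})\in U$. So the family covers $\off$, which is therefore an $F_\sigma$-set.
\end{proof}

By Lemma~\ref{uniform}, an M-space $X$ is thus metrizable if and only if $\off$ is $\K(M)$-paracompact for some separable metrizable $M$. In contrast, for the directed set $P$ of Example~\ref{nonuniform}, which has calibre $(\omega_1,\omega)$, the paracompact M-space $X_P$ is not metrizable although $X_P^2\setminus\diag$ is $P$-paracompact.

For pseudocompact spaces we do not have the corresponding characterization in one variable. By Example~\ref{exbase}, uniform calibre $(\omega_1,\omega)$ is not enough.

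\begin{ques}
Exactly which directed sets can take the place of $\K(M)$ in Theorem~\ref{main}(iii), or in Theorem~\ref{base}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fab} M. Fabian, \emph{G\^ateaux Differentiability of Convex Functions and Topology: Weak Asplund Spaces}, Wiley, New York, 1997.

\bibitem{FGM} Z. Feng, P. Gartside and J. Morgan, \emph{$P$-paracompact and $P$-metrizable spaces}, arXiv:1501.01949 (2015).

\bibitem{GOO} F. Garc\'{\i}a, L. Oncina and J. Orihuela, \emph{Network characterization of Gul'ko compact spaces and their relatives}, J. Math. Anal. Appl. 297 (2004), 791--811.

\bibitem{GM} P. Gartside and J. Morgan, \emph{Products of directed sets with calibre $(\omega_1,\omega)$}, arXiv:2401.02603 (2024).

\bibitem{GKM} C. Good, R. W. Knight and A. M. Mohamad, \emph{On the metrizability of spaces with a sharp base}, Proceedings of the Ninth Prague Topological Symposium (2001), Topology Atlas, Toronto, 2002, 125--134; arXiv:math/0204127.

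\bibitem{Gru84} G. Gruenhage, \emph{Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products}, Topology Appl. 17 (1984), 287--304.

\bibitem{GruH} G. Gruenhage, \emph{Generalized metric spaces}, Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{Gru87} G. Gruenhage, \emph{A note on Gul'ko compact spaces}, Proc. Amer. Math. Soc. 100 (1987), 371--376.

\bibitem{GP} G. Gruenhage and J. Pelant, \emph{Analytic spaces and paracompactness of $X^2\setminus\Delta$}, Topology Appl. 28 (1988), 11--15.

\bibitem{Kom} A. P. Kombarov, \emph{On rectangular covers of $X^2\setminus\Delta$}, Comment. Math. Univ. Carolin. 30 (1989), 81--83.

\bibitem{McA} W. G. McArthur, \emph{$G_\delta$-diagonals and metrization theorems}, Pacific J. Math. 44 (1973), 613--617.

\bibitem{Mis} A. S. Mi\v{s}\v{c}enko, \emph{Spaces with a point-countable base}, Dokl. Akad. Nauk SSSR 144 (1962), 985--988.

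\bibitem{Shak} D. B. Shakhmatov, \emph{Pseudocompact spaces with a point-countable base}, Dokl. Akad. Nauk SSSR 279 (1984), 825--829.

\bibitem{Sto} A. H. Stone, \emph{On $\sigma$-discreteness and Borel isomorphism}, Amer. J. Math. 85 (1963), 655--666.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985), 711--723.

\bibitem{Usp} V. V. Uspenskii, \emph{Pseudocompact spaces with a $\sigma$-point-finite base are metrizable}, Comment. Math. Univ. Carolin. 25 (1984), 261--264.

\bibitem{Wat81} W. S. Watson, \emph{Pseudocompact metacompact spaces are compact}, Proc. Amer. Math. Soc. 81 (1981), 151--152.

\bibitem{Wat85} W. S. Watson, \emph{A pseudocompact meta-Lindel\"of space which is not compact}, Topology Appl. 20 (1985), 237--243.

\bibitem{Yaj} Y. Yajima, \emph{Rectangular covers of products missing diagonals}, Comment. Math. Univ. Carolin. 35 (1994), 147--153.

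\end{thebibliography}

\end{document}
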